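\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Sb}{\mathcal{S}_B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}

\title{Slice weighted average regression beyond the linear design condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slice weighted average regression (SWAR) combines least squares slopes computed within slices of the response. Its directions are known to lie in the central subspace when the predictors satisfy the linear design condition. We determine when this condition can be removed. The bias is bounded by the product of a design nonlinearity and a link nonlinearity. As the slices become thin, SWAR is unbiased for every predictor distribution if and only if the conditional density of the response is log-linear in the predictors, with unknown coefficient functions. It then recovers the whole central subspace, whatever its dimension. Sliced inverse regression has no such property for predictors with full support, and no method based on inverse moments of bounded order is unbiased for all designs and all links. We also give a closed-form version of SWAR that is valid under either condition and asymptotically normal at the root-$n$ rate, with an explicit influence function for any number of directions.
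\end{abstract}

\noindent\textbf{Keywords:} Dimension reduction, double robustness, linearity condition, ordinary least squares, influence functions.

\section{Introduction}

Sufficient dimension reduction looks for a few linear combinations of a predictor $\X\in\R^p$ that carry all of its information about a response $Y\in\R$. As in \citet{Li91}, suppose that
\begin{equation}\label{eq:model}
Y=F(B^\top\X,\varepsilon),
\end{equation}
where the link $F$ is unknown, $\varepsilon$ is independent of $\X$, and $B$ is a $p\times K$ matrix with orthonormal columns, $1\le K<p$. A subspace is a dimension reduction subspace if $Y$ and $\X$ are independent given the projection of $\X$ on it. We take the column space $\Sb$ of $B$ to be the central subspace, which is the intersection of all such subspaces \citep{Cook98}. We call the distribution of $\X$ the design.

Ordinary least squares \citep[OLS,][]{LiDuan89}, sliced inverse regression \citep[SIR,][]{Li91} and sliced average variance estimation \citep[SAVE,][]{CW91} estimate directions in $\Sb$ from simple moments. In return they restrict the design. \citet{MDSP22} studied slice weighted average regression (SWAR), which pools the OLS slopes from slices of the response. Their Theorem 1 places the SWAR directions in $\Sb$ under a linearity condition and a constant variance condition. \citet{KLV21} had considered the same matrix under the name response-conditional least squares, and their result needs only linearity. In both papers, recovery of all of $\Sb$ requires a separate rank assumption.

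The ideal statement would be that the SWAR directions span $\Sb$ with no condition on the design. We show that this is false in general and, among regressions with a smooth positive conditional density, we find exactly those for which it is true in the limit of thin slices. They form a nonparametric class that contains the normal linear model with an unknown response transformation, as well as models with any value of $K$. Thin-slice SWAR is therefore doubly robust: it is valid if either the design or the link satisfies a linearity condition, and the user need not know which. We also show that the root-$n$ rate can be kept.

Section \ref{sec:methods} reviews earlier work. Section \ref{sec:theory} contains the main theorem and its converses. Section \ref{sec:est} treats estimation and the influence function. Examples follow in Section \ref{sec:ex} and a discussion in Section \ref{sec:disc}. The longer proofs are in the Appendix.

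\section{Dimension reduction methods}\label{sec:methods}

Throughout, $\X$ has mean $\mu$ and a finite nonsingular covariance matrix $\Sigma$. Complete $B$ to an orthogonal matrix $(B,B_0)$ and put
\[
\U=B^\top\X,\qquad \V=B_0^\top\X,\qquad Q=I_p-BB^\top .
\]
Thus $\|Q\bb\|$ is the distance from $\bb$ to $\Sb$. The two classical restrictions on the design are as follows.

\begin{condition}[Linear design]\label{LDC}
$\E(\X\mid\U)$ is an affine function of $\U$.
\end{condition}

\begin{condition}\label{CCV}
$\Var(\X\mid\U)$ is nonrandom.
\end{condition}

Condition \ref{LDC} involves the unknown $B$. Requiring it for every $B$ forces the design to be elliptical \citep{Eaton86}.

\subsection{Slice weighted average regression}

For a subrange $S$ of the response let
\[
\bb_S=\Var(\X\mid Y\in S)^{-1}\Cov(\X,Y\mid Y\in S).
\]
Whenever we write $\bb_S$ we assume that $S$ has positive probability, that the inverse exists and that $(1+\|\X\|)|Y|$ is integrable on $\{Y\in S\}$. Given slices $S_1,\dots,S_H$ and weights $w_h\geq0$, the SWAR matrix is
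\[
R=\sum_{h=1}^H w_h\bb_h\bb_h^\top,\qquad \bb_h=\bb_{S_h}.
\]
Its range lies in $\Sb$ under Conditions \ref{LDC} and \ref{CCV} \citep[Theorem 1]{MDSP22}, and in fact under Condition \ref{LDC} alone \citep[Section 3.1]{KLV21}. Slice slopes for monotone links are analysed by \citet{KK21} and \citet{KKN21}, and \citet{WGMM10} relate slice covariances to gradients of the regression function.

\subsection{Methods that avoid the design conditions}

Condition \ref{LDC} can be avoided by smoothing over the predictors \citep{Xia07,WX08}, or by modelling or estimating $\E(\X\mid\U)$ \citep{LD09,MZ12}. The estimating equations of \citet{MZ12} are doubly robust in two nuisance functions. A similar protection is implicit in \citet{LiDuan89}, since a convex likelihood fit finds a single index if either its link or Condition \ref{LDC} is correct. Another approach specifies an exponential family for $\X$ given $Y$ \citep{CF08,CL09}. Here we fit only OLS within slices, and we specify no distribution for the predictors.

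Two ideas used below have appeared in density ratio estimation. One is to add up log density ratios along a chain of nearby distributions \citep{RXG20,CMSE22}. The other is that the derivative of the log density along a curve in an exponential family is affine in the sufficient statistic, so that it can be fitted by least squares \citep{WWYLK25,LWW25}. Lemma \ref{lem:thin} shows that a thin-slice slope carries out such a fit.

\section{SWAR without the design conditions}\label{sec:theory}

We start with a form of the partitioned regression formula of \citet{FW33}. Let $\mathbb P_*$ be a probability under which $\X$ has a finite nonsingular covariance matrix. Let $Z$ satisfy $\E_*\{(1+\|\X\|)|Z|\}<\infty$, and suppose that $\E_*(Z\mid\X)$ is a function of $\U$. Write $\Pi_*$ for the least squares fit on $(1,\U)$, defined by the normal equations, and set
\[
\rho_*=\E_*(\V\mid\U)-\Pi_*\V,\qquad \zeta_*=\E_*(Z\mid\U)-\Pi_*Z,\qquad \Omega_*=\Var_*(\V-\Pi_*\V).
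\]
We measure the nonlinearity of the design and of the link by
\[
\delta_*^2=\max_{\|c\|=1}\E_*\{(c^\top\Omega_*^{-1}\rho_*)^2\},\qquad \nu_*^2=\E_*(\zeta_*^2),
\]
and use the convention $0\cdot\infty=0$.

\begin{lem}\label{lem:prod}
The slope $\bb_*=\Var_*(\X)^{-1}\Cov_*(\X,Z)$ satisfies
\[
\Omega_*B_0^\top\bb_*=\E_*(\rho_*\zeta_*)=\E_*(\V\zeta_*),\qquad\text{and hence}\qquad \|Q\bb_*\|\le\delta_*\nu_* .
\]
\end{lem}

The proof is in Appendix \ref{ap:lemmas}. Conditioning on $Y\in S_h$ preserves the independence of $Y$ and $\X$ given $\U$, and does not change the law of $\V$ given $\U$. The lemma therefore applies within a slice with $Z=Y$. We denote the resulting quantities by $\delta_h$ and $\nu_h$. Condition \ref{LDC} makes $\delta_h$ vanish. To make use of the other factor we let the slices shrink.

\begin{assumption}\label{as:1}
The response takes values in an interval $\mathcal I$. It has a conditional density $q(y\mid\U)$ that is positive and continuously differentiable in $y\in\mathcal I$, and for every compact $J\subset\mathcal I$,
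\[
\E\Big[(1+\|\X\|^2)\sup_{y\in J}\{q(y\mid\U)+|\partial_yq(y\mid\U)|\}\Big]<\infty .
\]
\end{assumption}

No smoothness in $\U$ is required, and $\X$ need not have a density. Let $f(y)=\E\{q(y\mid\U)\}$ be the density of $Y$. Let $\mathbb P_y$ be the law of $\X$ given $Y=y$, which has density $q(y\mid\U)/f(y)$ with respect to the design. Denote its mean and covariance matrix by $m(y)$ and $\Sigma(y)$, and define
\[
s(y,\U)=\partial_y\log q(y\mid\U),\qquad \bb(y)=\Sigma(y)^{-1}m'(y).
\]
From now on $J$ is a compact subinterval of $\mathcal I$ of positive length.

\begin{lem}\label{lem:thin}
Under Assumption \ref{as:1}, $\bb(y)$ is continuous and is the OLS slope of $s(y,\U)$ on $\X$ under $\mathbb P_y$. Moreover, uniformly over intervals $S\subset J$ and points $y\in S$,
\[
\frac{\bb_S}{\Var(Y\mid Y\in S)}-\bb(y)\longrightarrow0\qquad\text{as the length }|S|\to0 .
\]
\end{lem}

Let $\delta(y)$ and $\nu(y)$ be the quantities in Lemma \ref{lem:prod} for $\mathbb P_*=\mathbb P_y$ and $Z=s(y,\U)$. The second vanishes under the following condition, which concerns only the law of $Y$ given $\X$.

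\begin{condition}[Log-linear link]\label{LLL}
There are continuously differentiable functions $\alpha:\mathcal I\to\R$ and $\psi:\mathcal I\to\R^K$ and a normalizing function $\kappa$ such that, almost surely,
\[
q(y\mid\U)=\exp\{\alpha(y)+\psi(y)^\top\U-\kappa(\U)\}\qquad\text{for all }y\in\mathcal I .
\]
\end{condition}

The functions $\alpha$ and $\psi$ are unknown. The condition holds in the model $\tau(Y)=\beta^\top\X+\sigma\varepsilon$ with normal errors and any smooth transformation $\tau$ with $\tau'>0$. By Bayes' formula, it also holds when the laws of $\X$ given $Y=y$ trace a smooth curve in a natural exponential family with an arbitrary base measure. A normal base measure gives the principal fitted components model of \citet{CF08}.

\begin{thm}\label{thm:main}
Assume model \eqref{eq:model}.
\begin{enumerate}
\item[(i)] For any design, slices and weights, the eigenvalues $\lambda_k$ and orthonormal eigenvectors $\gamma_k$ of $R$ satisfy
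\[
\sum_{k=1}^p\lambda_k\|Q\gamma_k\|^2\le\sum_{h=1}^Hw_h\delta_h^2\nu_h^2 .
\]
\item[(ii)] Let Assumption \ref{as:1} hold. Cut $J$ into $H$ slices of equal length $\Delta$ and take $w_h=\mathbb P(Y\in S_h)$. As $H\to\infty$,
\[
144\,\Delta^{-4}R\longrightarrow R_J=\int_J\bb(y)\bb(y)^\top f(y)\,dy .
\]
The eigenvalues and eigenvectors of $R_J$ satisfy $\sum_k\lambda_k\|Q\gamma_k\|^2\le\int_J\delta^2\nu^2f\,dy$. In particular, if \emph{either} Condition \ref{LDC} \emph{or} Condition \ref{LLL} holds, every eigenvector of $R_J$ with a nonzero eigenvalue lies in $\Sb$.
\item[(iii)] Under Assumption \ref{as:1} and Condition \ref{LLL}, $\bb(y)=B\psi'(y)$ whatever the design. There is a compact interval $J_0$, depending only on $\psi$, such that the range of $R_J$ equals $\Sb$ for every $J\supset J_0$.
\end{enumerate}
\end{thm}

\begin{proof}
The left side in (i) is $\operatorname{tr}(QRQ)=\sum_hw_h\|Q\bb_h\|^2$, so (i) follows from Lemma \ref{lem:prod}.

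Since $f$ is continuous and positive on $J$, we have $12\Delta^{-2}\Var(Y\mid Y\in S_h)\to1$ uniformly in $h$. Lemma \ref{lem:thin} now gives the limit in (ii), and the inequality follows as in (i). Condition \ref{LDC} gives $\delta\equiv0$, because $\mathbb P_y$ leaves the law of $\V$ given $\U$ unchanged. Condition \ref{LLL} gives $s(y,\U)=\alpha'(y)+\{B\psi'(y)\}^\top\X$, so that $\nu\equiv0$ and $\bb(y)=B\psi'(y)$.

For (iii), let $\mathcal L=\operatorname{span}\{\bb(y):y\in\mathcal I\}\subset\Sb$ and fix $y_*\in\mathcal I$. As a function of $y$, the density $q(y\mid\U)$ is proportional to
\[
\exp\Big\{\alpha(y)+\X^\top\int_{y_*}^y\bb(t)\,dt\Big\}.
\]
It therefore depends on $\X$ only through the projection on $\mathcal L$. So $\mathcal L$ is a dimension reduction subspace, and $\mathcal L=\Sb$. Choose $J_0$ to contain $K$ points at which the vectors $\psi'(y)$ are linearly independent. The result follows because the range of $R_J$ is $\operatorname{span}\{\bb(y):y\in J\}$.
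\end{proof}

\begin{remark}
Under Condition \ref{LDC} the bound in (i) is zero, so (i) contains the unbiasedness results of \citet{MDSP22} and \citet{KLV21}. In (iii), every $J$ will do if $\psi$ is real analytic, or in the transformation model above.
\end{remark}

\subsection{Necessity of the conditions}

Let $g$ belong to $C_c^\infty(\R^K)$, the smooth functions of compact support, and let $c\perp\Sb$. We call
\[
\X_t=\X+t\,g(\U)\,c,\qquad t\in\R,
\]
a \emph{shear} of the design. It leaves $(\U,Y)$ unchanged and preserves Assumption \ref{as:1}. If $\X$ has a positive density on $\R^p$, then so does $\X_t$, and the central subspace is still $\Sb$. We say that a population direction is \emph{biased by shearing} if, for some $g$ and $c$, its value computed from $(\X_t,Y)$ lies outside $\Sb$ for all but at most one $t$. Such a direction fails for arbitrarily small perturbations of the design.

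\begin{thm}\label{thm:converse}
Let $\X$ have a positive density on $\R^p$.
\begin{enumerate}
\item[(i)] Suppose that Condition \ref{LDC} fails. For every interval $S$ of positive length and every $y\in\R$, there is a model $Y=g(\U)+\varepsilon$, with $g\in C_c^\infty(\R^K)$, $\varepsilon\sim N(0,1)$ and central subspace $\Sb$, in which $\bb_S\notin\Sb$ and $\bb(y)\notin\Sb$.
\item[(ii)] Suppose that Assumption \ref{as:1} holds and Condition \ref{LLL} fails. Then $\bb(y)$ is biased by shearing for some $y\in\mathcal I$.
\item[(iii)] Under Assumption \ref{as:1}, each of the following is either zero or biased by shearing: the slope $\bb_S$ of a fixed slice that is bounded above or below, and the SIR directions $\Sigma^{-1}\{\E(\X\mid Y\in S)-\mu\}$ and $\Sigma^{-1}\{m(y)-\mu\}$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{ap:converse}. Among regressions that satisfy Assumption \ref{as:1} and have a positive design density, Theorems \ref{thm:main} and \ref{thm:converse} give two equivalences:
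\begin{align*}
\operatorname{range}(R_J)\subset\Sb\ \text{ for all $J$ and all links}\quad&\Longleftrightarrow\quad\text{the design satisfies Condition \ref{LDC}},\\
\operatorname{range}(R_J)\subset\Sb\ \text{ for all $J$ and all designs}\quad&\Longleftrightarrow\quad\text{the link satisfies Condition \ref{LLL}}.
\end{align*}
Part (iii) explains why we shrink the slices and give no weight to unbounded tail slices. It also shows that thin slicing does not help SIR in the same way.

One might hope to dispense with both conditions by combining the slice moments differently, or by using higher moments. The next result rules this out.

\begin{thm}\label{thm:nogo}
For all $p\ge2$ and $d\ge2$ there are two single-index regressions, with smooth positive joint densities and satisfying Assumption \ref{as:1}, such that:
\begin{enumerate}
\item[(i)] they have the same law of $Y$, and the same function $\E\{\pi(\X)\mid Y=y\}$ for every polynomial $\pi$ of degree at most $d$;
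\item[(ii)] their central subspaces are orthogonal;
\item[(iii)] in the first, $\X\sim N_p(0,I_p)$ and the range of every $R_J$ is the central subspace.
\end{enumerate}
\end{thm}

Thus a method based on these moments that succeeds in the first regression returns a direction orthogonal to the truth in the second. The construction is in Appendix \ref{ap:nogo}.

\section{Estimation and the influence function}\label{sec:est}

Let $(\X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(\X,Y)$, with $p$ fixed. Put $\bar\X=(1,\X^\top)^\top$ and
\[
T(y)=\E\{\bar\X\bar\X^\top q(y\mid\U)\}.
\]

\begin{assumption}\label{as:2}
On $J$, the function $T$ is three times continuously differentiable and $\E\{\|\X\|^4q(y\mid\U)\}$ is bounded.
\end{assumption}

In the transformation model with $\tau\in C^4$, the density $q$ and its first three derivatives in $y$ are bounded for $y\in J$. Both assumptions then follow from $\E\|\X\|^4<\infty$.

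Let $\widehat R$ be the usual sample SWAR matrix for the slices of Theorem \ref{thm:main}(ii), with weights $\widehat p_h=n_h/n$, where $n_h$ counts the responses in $S_h$. We show below that it is consistent. However, a thin slice contains little variation in $Y$, so its slope is noisy. To reach the root-$n$ rate we let the slices overlap and add the slopes before forming outer products. The leading errors of neighbouring slopes then cancel. We call the result cumulative SWAR, or SWAR$_C$.

\begin{description}
\item[Step 1.] Cut $J$ into consecutive slices $S_1,\dots,S_H$ of equal length.
\item[Step 2.] For $h<H$, regress the indicator of $\{Y\in S_{h+1}\}$ on $\X$ by OLS with an intercept, using the observations with $Y_i\in S_h\cup S_{h+1}$. Let $\widehat d_h$ be four times the slope.
\item[Step 3.] Put $\widehat\eta_h=\sum_{j<h}\widehat d_j$ and $\bar\eta=\sum_h\widehat p_h\widehat\eta_h/\sum_h\widehat p_h$.
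\item[Step 4.] Take the leading eigenvectors of $\widehat M=\sum_h\widehat p_h(\widehat\eta_h-\bar\eta)(\widehat\eta_h-\bar\eta)^\top$.
\end{description}

To describe the limit, let $\eta$ be the primitive of $\bb$ with $\int_J\eta f\,dy=0$, and put
\[
M=\int_J\eta(y)\eta(y)^\top f(y)\,dy,\qquad a(y)=\int_y^{\max J}\eta(t)f(t)\,dt .
\]
For any vector $c$, the function $c^\top\eta$ vanishes on $J$ if and only if $c^\top\bb$ does. Hence $M$ and $R_J$ have the same range. Let $K_J$ be its dimension, $P_J$ the projection on it, and $\widehat P$ the projection on the $K_J$ leading eigenvectors of $\widehat M$. For $y\in J$ define
\begin{equation}\label{eq:Psi}
\Psi(\x,y)=-\Big[\partial_y+\frac{f'(y)}{f(y)}+\bb(y)^\top\{\x-m(y)\}\Big]\frac{\Sigma(y)^{-1}\{\x-m(y)\}\,a(y)^\top}{f(y)},
\end{equation}
where the bracket acts as an operator on the fraction. Put $\Psi=0$ for $y\notin J$. Finally, let $\Phi=(I_p-P_J)\Psi M^+$, where $M^+$ is the Moore--Penrose inverse.

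\begin{thm}\label{thm:clt}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let $H\to\infty$ with $H^3/n\to0$.
\begin{enumerate}
\item[(i)] $144\,\Delta^{-4}\widehat R\to R_J$ in probability.
\item[(ii)] If also $H^4/n\to\infty$, then
\[
\sqrt n(\widehat P-P_J)=\frac1{\sqrt n}\sum_{i=1}^n\{\Phi(\X_i,Y_i)+\Phi(\X_i,Y_i)^\top\}+o_P(1).
\]
The summands have mean zero and finite variance. Hence $\sqrt n\operatorname{vec}(\widehat P-P_J)$ is asymptotically normal with mean zero and covariance matrix $\Var\{\operatorname{vec}(\Phi+\Phi^\top)\}$. The number of eigenvalues of $\widehat M$ above $n^{-1/4}$ equals $K_J$ with probability tending to one.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{ap:clt}. By Theorem \ref{thm:main}, the target $P_J$ projects into $\Sb$ under either Condition \ref{LDC} or Condition \ref{LLL}. Under Condition \ref{LLL} with $J\supset J_0$, we have $K_J=K$ and $P_J=BB^\top$. The whole central subspace is then estimated at the root-$n$ rate, with no linearity, constant variance or rank assumption, and with no smoothness of $\E(\X\mid\U)$.

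\section{Some examples}\label{sec:ex}

\subsection{A curved design}

Let $X_1$, $N$ and $\varepsilon$ be independent standard normal variables, and let
\[
X_2=X_1^2-1+N,\qquad Y=\exp(X_1+\varepsilon).
\]
The central subspace is spanned by $(1,0)^\top$. Here $\Sigma=\operatorname{diag}(1,3)$ and $\Cov(\X,Y)=\E(Y)(1,1)^\top$, so the OLS slope is proportional to $(3,1)^\top$. With $t=\log y$, the law of $X_1$ given $Y=y$ is $N(t/2,1/2)$. Thus $m(y)=(t/2,\ t^2/4-1/2)^\top$, and the SIR directions span all of $\R^2$. On the other hand, the first column of $\Sigma(y)$ is $(1/2,\ t/2)^\top=y\,m'(y)$. Therefore $\bb(y)=(1/y,\ 0)^\top$, which is the correct direction at every $y$.

\subsection{Monotone links with small noise}

When both conditions fail, the two factors in Lemma \ref{lem:prod} can still be small together.

\begin{cor}\label{cor:small}
Let $K=1$, $U=\beta^\top\X$ and $Y=g(U)+\sigma\varepsilon$, with $\varepsilon\sim N(0,1)$. Suppose that $U$ has a bounded, continuous, positive density, that $g$ and $u\mapsto\E(\V\mid U=u)$ have bounded second derivatives, and that $\inf|g'|>0$. Suppose also that the eigenvalues of $\Var(\V\mid U)$ are bounded away from zero. Fix $y\in\R$. Then the sine of the angle between $\bb(y)$ and $\beta$ is $O(\sigma^4)$ as $\sigma\to0$. If $\sigma=0$, the sine of the angle between $\bb_S$ and $\beta$ is $O(|S|^4)$ as the interval $S\ni y$ shrinks.
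\end{cor}

See Appendix \ref{ap:small} for the proof. By comparison, the global OLS slope does not depend on $\sigma$, so its bias does not decrease with the noise.

\subsection{The normal linear model}

Let $\X\sim N_p(0,I_p)$ and $Y=\beta^\top\X+\sigma\varepsilon$, with $\|\beta\|=1$ and $\varepsilon\sim N(0,1)$, and take $J=[-t,t]$. Write $v=1+\sigma^2$, $v_t=\int_Jy^2f(y)\,dy$ and $\omega=f(t)/f(Y)$. Then
\[
\eta(y)=\sigma^{-2}y\beta,\qquad a(y)=\sigma^{-2}v\{f(y)-f(t)\}\beta,\qquad M=\sigma^{-4}v_t\beta\beta^\top .
\]
Since $Q\Sigma(y)^{-1}\{\x-m(y)\}=Q\x$, the influence function of the estimated direction is
\[
\Phi(\X,Y)\beta=v_t^{-1}\{v\sigma\varepsilon(1-\omega)+\sigma^2Y\omega\}\,Q\X\,1\{|Y|\le t\}.
\]
As $t\to\infty$ this converges in mean square to $\sigma\varepsilon Q\X$. The asymptotic variance therefore tends to $\sigma^2Q$, which is that of the maximum likelihood estimator. In this model the loss of efficiency from using SWAR$_C$ can be made arbitrarily small.

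\section{Discussion}\label{sec:disc}

SIR standardizes by the overall covariance matrix, whereas SWAR standardizes within each slice. With thin slices, this makes the SWAR slope a least squares fit to the score $\partial_y\log q(y\mid\U)$. Its direction is correct when either the design or the score is linear. Theorem \ref{thm:converse} shows that neither class can be enlarged while the other component is left free, and Theorem \ref{thm:nogo} shows that inverse moments of bounded order cannot cover all regressions.

Some limitations remain. Under Condition \ref{LDC} alone, $R_J$ may span only part of $\Sb$, as happens when the design and link are symmetric. We have not shown that SWAR$_C$ is efficient beyond the limiting normal example. Our results are asymptotic with $p$ fixed, and the choice of $H$ and $J$ in small samples calls for a numerical study.

\appendix

\section{Proofs of Lemmas \ref{lem:prod} and \ref{lem:thin}}\label{ap:lemmas}

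For Lemma \ref{lem:prod}, put $W=\V-\Pi_*\V$. This is an affine function of $\X$ that is orthogonal to $1$ and $\U$. Its covariance matrix $\Omega_*$ is nonsingular because $\Var_*(\X)$ is. The residual from the regression of $Z$ on $\X$ is orthogonal to $W$, and
\[
\bb_*^\top\X=(B^\top\bb_*)^\top\U+(B_0^\top\bb_*)^\top\V .
\]
Hence $\E_*(WZ)=\Omega_*B_0^\top\bb_*$. Conditioning on $\X$ gives
\[
\E_*(WZ)=\E_*\{W\E_*(Z\mid\U)\}=\E_*(W\zeta_*).
\]
This equals $\E_*(\rho_*\zeta_*)$, since $\E_*(W\mid\U)=\rho_*$. It also equals $\E_*(\V\zeta_*)$, since $\zeta_*$ is orthogonal to affine functions of $\U$. The bound follows from $\|Q\bb_*\|=\|B_0^\top\bb_*\|$ and the Cauchy--Schwarz inequality.

For Lemma \ref{lem:thin}, dominated convergence shows that $T$ is continuously differentiable and may be differentiated under the expectation. It is positive definite because $q>0$ and $\Sigma$ is nonsingular. So $f$, $m$ and $\Sigma(\cdot)^{-1}$ are continuously differentiable, and
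\[
m'(y)=\E_y\{\X s(y,\U)\}-m(y)\E_y\{s(y,\U)\}=\Cov_y\{\X,s(y,\U)\}.
\]
This proves the first assertion. Now let $Y_1,Y_2$ be independent with the law of $Y$ given $Y\in S$. By the uniform continuity of $m'$ on $J$,
\[
\Cov(\X,Y\mid Y\in S)=\tfrac12\E[\{m(Y_1)-m(Y_2)\}(Y_1-Y_2)]=\{m'(y)+o(1)\}\Var(Y_1).
\]
Also $\Var(\X\mid Y\in S)=\E\{\Sigma(Y_1)\}+\Var\{m(Y_1)\}=\Sigma(y)+o(1)$. Both error terms are uniform, which proves the second assertion. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{ap:converse}

For a design with a positive density, $\mathcal L$ is a dimension reduction subspace exactly when the law of $Y$ given $\X=\x$ agrees, for Lebesgue almost every $\x$, with a function of the projection of $\x$ on $\mathcal L$. This property is the same for all such designs. A shear is a smooth bijection with Jacobian one that fixes $\U$, so it preserves both the positivity of the density and the central subspace.

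\medskip\noindent\emph{Part (i).} Apply Lemma \ref{lem:prod} under the design itself. Since Condition \ref{LDC} fails, $\rho_*\neq0$, so there is $g_0\in C_c^\infty(\R^K)$ with $\E\{\rho_*g_0(\U)\}\ne0$. As $\rho_*$ is orthogonal to affine functions of $\U$, the lemma gives
\[
\bb_0:=\Sigma^{-1}\Cov\{\X,g_0(\U)\}\notin\Sb .
\]
Let $Y=tg_0(\U)+\varepsilon$ with $t\ne0$. Assumption \ref{as:1} holds. If $\mathcal L$ is a dimension reduction subspace, then $g_0(B^\top\x)$ is invariant under translations by $\mathcal L^\perp$. A nonzero function of compact support has no nonzero period, so $\mathcal L\supset\Sb$. Thus $\Sb$ is the central subspace.

As $t\to0$, the densities with respect to the design of $\X$ given $Y=y$, and of $\X$ given $Y\in S$, tend uniformly to one. Since $s(y,\U)=tg_0(\U)-y$, we get $\bb(y)/t\to\bb_0$. Next, $\E(Y\mid\X,Y\in S)=k\{tg_0(\U)\}$, where $k(v)=\E(v+\varepsilon\mid v+\varepsilon\in S)$. The function $k$ is smooth and $k'(0)=\Var(\varepsilon\mid\varepsilon\in S)>0$. Hence $\bb_S/t\to k'(0)\bb_0$. Taking $g=tg_0$ with $t$ small proves (i).

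\medskip\noindent\emph{Shearing.} In the remaining parts, each direction is a positive multiple of a slope $\bb_*$ as in Lemma \ref{lem:prod}, and a shear does not change the law of $(\U,Z)$ under $\mathbb P_*$. We claim that $\bb_*$ is biased by shearing whenever $\zeta_*\ne0$. Choose $g\in C_c^\infty(\R^K)$ with $\E_*\{g(\U)\zeta_*\}\ne0$, and any nonzero $c\perp\Sb$. The shear leaves $\zeta_*$ unchanged and replaces $\E_*(\V\zeta_*)$ by
\[
\E_*(\V\zeta_*)+t\,\E_*\{g(\U)\zeta_*\}B_0^\top c .
\]
This vanishes for at most one $t$, so the claim follows from Lemma \ref{lem:prod}.

\medskip\noindent\emph{Part (ii).} By the claim, it suffices to derive Condition \ref{LLL} from the hypothesis that $s(y,\U)$ is almost surely affine in $\U$ for each $y$. Here the null sets of $\mathbb P_y$ are those of the design. The coefficient vector of the regression of $s(y,\U)$ on $\bar\X$ under $\mathbb P_y$ is
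\begin{equation}\label{eq:theta}
\theta(y)=T(y)^{-1}T'(y)\ee_0,\qquad \ee_0=(1,0,\dots,0)^\top ,
\end{equation}
which is continuous. Under the hypothesis, $s(y,\U)=\bar\X^\top\theta(y)$ almost surely, and the slope part $\bb(y)$ of $\theta(y)$ lies in $\Sb$. Outside one null set this identity holds for all rational $y$, and hence for all $y$ by continuity. Integrating in $y$ gives Condition \ref{LLL}.

\medskip\noindent\emph{Part (iii).} For $\bb_S$, take $Z=Y$ and condition on $Y\in S$. For the two SIR directions, take $Z=1\{Y\in S\}$ and $Z=q(y\mid\U)$, with no conditioning. In each case $\U$ has a positive density under $\mathbb P_*$, and $Z$ is bounded on at least one side. If $\zeta_*=0$, then $\E_*(Z\mid\U)$ is an affine function on $\R^K$ that is bounded on one side. It is therefore constant, and $\bb_*=0$. If $\zeta_*\neq0$, the claim applies. \qed

\section{Proof of Theorem \ref{thm:nogo}}\label{ap:nogo}

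Let $N\sim N(0,1)$, and let $\phi$ and $\phi_p$ be the standard normal densities on $\R$ and $\R^p$. Choose a nonzero $g_2\in C_c^\infty(\R)$ with $|g_2|\le1/2$ and $\E\{N^jg_2(N)\}=0$ for $0\le j\le d$.

The $2d+2$ functions $x^j$ and $x^jg_2(x)$, $0\le j\le d$, are linearly independent. Indeed, suppose that $\pi_1+\pi_2g_2=0$ for polynomials $\pi_1,\pi_2$. Then $\pi_1$ vanishes outside a compact set, so $\pi_1=0$, and then $\pi_2=0$. The corresponding linear functionals on $C_c^\infty(\R)$ are thus independent, and there is $k\in C_c^\infty(\R)$ with
\[
\E\{N^jk(N)\}=0,\qquad \E\{N^jg_2(N)k(N)\}=\E(N^j),\qquad 0\le j\le d .
\]
Put $g_1(x)=t\sin x$, where $0<t\le1/2$ and $t\sup|k|\le1/2$. The two regressions have design densities
\[
\phi_p(\x)\qquad\text{and}\qquad\phi_p(\x)\{1+g_1(x_1)k(x_2)\},
\]
and conditional densities
\[
q_i(y\mid\x)=\phi(y)\{1+g_i(x_i)\sin y\},\qquad i=1,2 .
\]
These are smooth positive densities and Assumption \ref{as:1} holds. Since $g_i$ is not constant, the central subspace of regression $i$ is the $i$th coordinate axis. This proves (ii).

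Let $\pi$ be a monomial of degree at most $d$, and write $\E_i$ for expectation in regression $i$. The coordinates are independent in the first design, so the moment relations above give
\[
\E_2\pi(\X)=\E_1\pi(\X),\qquad
\E_2\{\pi(\X)g_2(X_2)\}=\E_1\{\pi(\X)g_1(X_1)g_2(X_2)k(X_2)\}=\E_1\{\pi(\X)g_1(X_1)\}.
\]
Therefore $\E_i\{\pi(\X)q_i(y\mid\X)\}$ does not depend on $i$, which proves (i). In the first regression $m(y)=te^{-1/2}(\sin y,0,\dots,0)^\top$, so $\bb(y)\ne0$ whenever $\cos y\ne0$. Condition \ref{LDC} holds there, and (iii) follows from Theorem \ref{thm:main}(ii). \qed

\section{Proof of Theorem \ref{thm:clt}}\label{ap:clt}

Let $S_h$ have endpoints $y_{h-1}<y_h$ and midpoint $c_h$, and put $p_h=\mathbb P(Y\in S_h)$. For an observation $O=(\X,Y)$ define
\[
Z_h(O)=\Delta^{-1}\bar\X\bar\X^\top1\{Y\in S_h\},\qquad T_h=\E Z_h(O)=\frac1\Delta\int_{S_h}T(y)\,dy,\qquad \xi_h=\frac1n\sum_{i=1}^nZ_h(O_i)-T_h .
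\]
Matrix norms are Frobenius norms. The constant $C$ and all order terms are uniform in $h$. Assumption \ref{as:2} gives
\begin{equation}\label{eq:xi}
\E\|\xi_h\|^2\le CH/n,\qquad \Xi:=\sum_h\|\xi_h\|^2=O_P(H^2/n)=o_P(1).
\end{equation}
We may therefore work on the event that every $\|\xi_h\|$ is less than half the smallest eigenvalue of $T$ on $J$. On this event all the regressions are well defined, the inverses below are uniformly bounded, and $\widehat p_h\le C\Delta$. Note also that $|\widehat p_h-p_h|\le\Delta\|\xi_h\|$. Let $\Lambda=(0,I_p)$ be the matrix that deletes the intercept.

\subsection{Consistency of SWAR}

Put $t_h=\E\{Z_h(O)\ee_0(Y-c_h)/\Delta\}$, with $\ee_0$ as in \eqref{eq:theta}, and let $\widehat t_h$ be its sample version. Then $\|t_h\|\le C$ and $\E\|\widehat t_h-t_h\|^2\le CH/n$. The slice slopes are $\bb_h=\Delta\Lambda T_h^{-1}t_h$ and $\widehat\bb_h=\Delta\Lambda(T_h+\xi_h)^{-1}\widehat t_h$. Consequently,
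\[
\sum_hp_h\|\Delta^{-2}(\widehat\bb_h-\bb_h)\|^2\le C\Delta^{-1}\sum_h(\|\xi_h\|^2+\|\widehat t_h-t_h\|^2)=O_P(H^3/n).
\]
The vectors $\Delta^{-2}\bb_h$ are bounded by Lemma \ref{lem:thin}, and $\max_h|\widehat p_h/p_h-1|=o_P(1)$ by \eqref{eq:xi}. Thus $\Delta^{-4}(\widehat R-R)=o_P(1)$, and (i) follows from Theorem \ref{thm:main}(ii).

\subsection{The slicing bias of SWAR$_C$}

Define
\[
A_h=\{(T_h+T_{h+1})/2\}^{-1},\qquad G_h=A_h(T_{h+1}-T_h)\ee_0 ,
\]
and let $\widehat G_h$ be the same expression with each $T_j$ replaced by $T_j+\xi_j$. The vector $\widehat G_h/2$ is the OLS coefficient vector of a label equal to $1$ on $S_{h+1}$ and $-1$ on $S_h$. Hence $\widehat d_h=\Lambda\widehat G_h$.

Taylor expansion about $y_h$ gives
\begin{equation}\label{eq:taylor}
A_h=T(y_h)^{-1}+O(\Delta^2),\qquad T_{h+1}-T_h=\Delta T'(y_h)+O(\Delta^3).
\end{equation}
The function $\theta$ in \eqref{eq:theta} is twice continuously differentiable, so
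\[
G_h=\Delta\theta(y_h)+O(\Delta^3)=\int_{c_h}^{c_{h+1}}\theta(y)\,dy+O(\Delta^3).
\]
Let $\eta_h$ be $\sum_{j<h}\Lambda G_j$ plus the constant that makes $\sum_hp_h\eta_h=0$. For any twice continuously differentiable $g$, expansion about the midpoints gives $\sum_hp_hg(c_h)=\int_Jgf\,dy+O(\Delta^2)$. Since $\Lambda\theta=\bb$, we obtain
\begin{equation}\label{eq:bias}
\eta_h=\eta(c_h)+O(\Delta^2),\qquad \sum_hp_h\eta_h\eta_h^\top=M+O(\Delta^2)=M+o(n^{-1/2}).
\end{equation}
The last step uses $H^4/n\to\infty$.

\subsection{Linearization of the cumulative slopes}

Put $\bar\xi_h=(\xi_h+\xi_{h+1})/2$ and $u_h=\|\xi_h\|+\|\xi_{h+1}\|$, and define the bilinear maps $\langle\xi,\xi'\rangle_h=A_h\xi A_h\xi'\ee_0$. We have the exact identity
\[
\widehat G_h-G_h=(A_h^{-1}+\bar\xi_h)^{-1}\{(\xi_{h+1}-\xi_h)\ee_0-\bar\xi_hG_h\}.
\]
Expanding the inverse and using $G_h=O(\Delta)$ gives
\begin{equation}\label{eq:expand}
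\widehat G_h-G_h=L_h-\tfrac12(N_h+N_h')+O(\Delta u_h^2+u_h^3),
\end{equation}
where
\begin{align*}
L_h&=A_h(\xi_{h+1}-\xi_h)\ee_0-A_h\bar\xi_hG_h,\\
N_h&=\langle\xi_{h+1},\xi_{h+1}\rangle_h-\langle\xi_h,\xi_h\rangle_h,\\
N_h'&=\langle\xi_h,\xi_{h+1}\rangle_h-\langle\xi_{h+1},\xi_h\rangle_h .
\end{align*}
For a sequence $(v_h)$ write $\|v\|_H^2=H^{-1}\sum_h\|v_h\|^2$. We show that the partial sums of each nonlinear term in \eqref{eq:expand} are $o_P(n^{-1/2})$ in this norm.

First, the order terms add up to at most
\[
C(\Delta\Xi+\Xi^{3/2})=O_P(H/n+H^3/n^{3/2})=o_P(n^{-1/2}).
\]

Second, $A_j-A_{j-1}=O(\Delta)$ by \eqref{eq:taylor}, so summation by parts gives
\[
\Big\|\sum_{j<h}N_j\Big\|\le C(\|\xi_1\|^2+\|\xi_h\|^2+\Delta\Xi).
\]
Since $H^{-1}\sum_h\|\xi_h\|^4\le\Xi^2/H$, these partial sums have norm $O_P(H^{3/2}/n)=o_P(n^{-1/2})$.

Third, with $\widetilde Z_j=Z_j-T_j$, we have $\sum_{j<h}N_j'=n^{-2}\sum_{i,l}k_h(O_i,O_l)$, where
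\[
k_h(O,O')=\sum_{j<h}\big\{\langle\widetilde Z_j(O),\widetilde Z_{j+1}(O')\rangle_j-\langle\widetilde Z_{j+1}(O),\widetilde Z_j(O')\rangle_j\big\}.
\]
The matrices $Z_j(O)$ and $Z_{j+1}(O)$ are never both nonzero. Hence
\[
\|k_h(O,O)\|\le C\sum_j\{1+\|Z_j(O)\|\}\le CH\|\bar\X\|^2 ,
\]
and the terms with $i=l$ contribute $O_P(H/n)$ uniformly in $h$. For independent $O$ and $O'$, the kernel $k_h$ is obtained by centring, in each argument, the same kernel with $Z$ in place of $\widetilde Z$. Centring does not increase the second moment. The uncentred kernel vanishes unless $Y$ and $Y'$ lie in adjacent slices, and its norm is at most $C\Delta^{-2}\|\bar\X\|^2\|\bar\X'\|^2$. Thus
\[
\E\|k_h(O,O')\|^2\le C\Delta^{-4}H\Delta^2\le CH^3 .
\]
Because $k_h$ is centred in each argument, terms with $i\ne l$ are uncorrelated unless they involve the same unordered pair. Their total contribution has second moment at most $CH^3/n^2$ for every $h$. So these partial sums also have norm $O_P(H^{3/2}/n)=o_P(n^{-1/2})$.

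Now put $D_h=\Lambda\sum_{j<h}(\widehat G_j-G_j)$ and $\ell_h=\Lambda\sum_{j<h}L_j$. Summation by parts gives $\|\ell_h\|\le C(\|\xi_1\|+\|\xi_h\|+\Delta\sum_j\|\xi_j\|)$. Together with the three bounds above, this shows that
\begin{equation}\label{eq:D}
\|D-\ell\|_H=o_P(n^{-1/2}),\qquad \|D\|_H^2=O_P(H/n).
\end{equation}

\subsection{The influence function}

A common shift of the $\widehat\eta_h$ does not change $\widehat M$, so we may take $\widehat\eta_h=\eta_h+D_h$. Write
\[
\widehat M=\sum_h\widehat p_h\widehat\eta_h\widehat\eta_h^\top-\Big(\sum_h\widehat p_h\Big)\bar\eta\bar\eta^\top .
\]
By \eqref{eq:xi}, \eqref{eq:D} and $\sum_hp_h\eta_h=0$, each of $\|\bar\eta\|^2$, $\sum_h\widehat p_h\|D_h\|^2$ and $\sum_h|\widehat p_h-p_h|\,\|D_h\|$ is $O_P(H/n)=o_P(n^{-1/2})$. With \eqref{eq:bias} and \eqref{eq:D}, this yields
\begin{equation}\label{eq:M}
\widehat M-M=\sum_h(\widehat p_h-p_h)\eta_h\eta_h^\top+W+W^\top+o_P(n^{-1/2}),
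\end{equation}
where
\[
W=\sum_hp_h\ell_h\eta_h^\top=\sum_{j=1}^{H-1}\Lambda L_ja_j^\top,\qquad a_j=\sum_{h>j}p_h\eta_h .
\]
Here $a_0=a_H=0$, $a_j=a(y_j)+O(\Delta)$ and $a_h-a_{h-1}=-p_h\eta_h$.

Collecting the contribution of each observation gives $W=n^{-1}\sum_i\{\Psi_H(O_i)-\E\Psi_H(O)\}$. The function $\Psi_H$ is zero for $y\notin J$. For $y\in S_h$ and $\bar\x=(1,\x^\top)^\top$ it equals
\[
\Psi_H(\x,y)=\frac{\Lambda(A_{h-1}\bar\x a_{h-1}^\top-A_h\bar\x a_h^\top)}{\Delta}-\frac1{2\Delta}\sum_{j=h-1}^h(\bar\x^\top G_j)\Lambda A_j\bar\x a_j^\top .
\]
In this formula we set $A_0=A_1$, $A_H=A_{H-1}$ and $G_0=G_H=0$, which is harmless since $a_0=a_H=0$. By \eqref{eq:taylor} and the properties of the $a_j$, we have $\|\Psi_H(\x,y)\|\le C\|\bar\x\|^2$ and, for $y$ in the interior of $J$,
\[
\Psi_H(\x,y)\longrightarrow-\{\partial_y+\bar\x^\top\theta(y)\}\{\Lambda T(y)^{-1}\bar\x\,a(y)^\top\}.
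\]
Block inversion of $T$ gives
\[
\Lambda T(y)^{-1}\bar\x=\frac{\Sigma(y)^{-1}\{\x-m(y)\}}{f(y)},\qquad \bar\x^\top\theta(y)=\frac{f'(y)}{f(y)}+\bb(y)^\top\{\x-m(y)\},
\]
so the limit is the function $\Psi$ in \eqref{eq:Psi}. By Assumption \ref{as:2} and dominated convergence, $\E\|\Psi_H-\Psi\|^2\to0$ and $\E\|\Psi\|^2<\infty$. The limit has mean zero, because
\[
f(y)\E_y\Psi(\X,y)=-\Lambda\{(T^{-1})'T\ee_0a^\top+\ee_0(a')^\top+\theta a^\top\}=0 ,
\]
using $(T^{-1})'T\ee_0=-\theta$ and $\Lambda\ee_0=0$. Hence $W=n^{-1}\sum_i\Psi(O_i)+o_P(n^{-1/2})$.

The step function with values $\eta_h\eta_h^\top$ converges uniformly on $J$ to $\eta\eta^\top$. So \eqref{eq:M} becomes
\[
\widehat M-M=\frac1n\sum_{i=1}^n\big[\eta(Y_i)\eta(Y_i)^\top1\{Y_i\in J\}-M+\Psi(O_i)+\Psi(O_i)^\top\big]+o_P(n^{-1/2}).
\]
In particular $\widehat M-M=O_P(n^{-1/2})$, and Weyl's inequality gives the statement about $K_J$. The standard expansion of a spectral projection \citep[Chapter II]{Kato95} reads
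\[
\widehat P-P_J=(I_p-P_J)(\widehat M-M)M^++M^+(\widehat M-M)(I_p-P_J)+O(\|\widehat M-M\|^2).
\]
Multiplication on the left by $I_p-P_J$ annihilates $\eta$, $M$ and $a$, and therefore also $\Psi^\top$. Only $\Phi+\Phi^\top$ remains, and the central limit theorem completes the proof. \qed

\section{Proof of Corollary \ref{cor:small}}\label{ap:small}

Put $u_0=g^{-1}(y)$ and $r(u)=\E(\V\mid U=u)$. We apply Lemma \ref{lem:prod} with $Z=g(U)$.

If $\sigma>0$, take $\mathbb P_*=\mathbb P_y$ and $\ell=\sigma$. Since $s(y,U)=\{g(U)-y\}/\sigma^2$, we have $\bb_*=\sigma^2\bb(y)$. Let $f_U$ be the density of $U$. Under $\mathbb P_y$, the variable $(U-u_0)/\sigma$ has density proportional to
\[
f_U(u_0+\sigma v)\exp[-\{g(u_0+\sigma v)-y\}^2/(2\sigma^2)].
\]
This is at most $C\exp(-cv^2)$ for some $c>0$, and it converges to $f_U(u_0)\exp\{-g'(u_0)^2v^2/2\}$.

If $\sigma=0$, condition on $Y\in S$ and take $\ell=|S|$, so that $\bb_*=\bb_S$. Then $U$ is asymptotically uniform on an interval that contains $u_0$ and has length of order $\ell$.

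In both cases,
\[
\E_*(U-u_0)^4=O(\ell^4),\qquad \Var_*(U)\asymp\ell^2 .
\]
Comparing $g$ and $r$ with their tangent lines at $u_0$ shows that $\zeta_*$ and $\rho_*$ have $L^2(\mathbb P_*)$ norms $O(\ell^2)$. The matrix $\Omega_*$ dominates $\E_*\Var(\V\mid U)$, so its inverse is bounded. Lemma \ref{lem:prod} gives $\|Q\bb_*\|=O(\ell^4)$.

It remains to bound $\|\bb_*\|$ from below. The normal equations give
\[
|\bb_*^\top\Cov_*(\X,U)|=|\Cov_*\{g(U),U\}|\ge\inf|g'|\,\Var_*(U).
\]
Also $\Cov_*(\X,U)=\beta\Var_*(U)+B_0\Cov_*\{r(U),U\}=O(\ell^2)$. Hence $\|\bb_*\|$ is bounded away from zero, and $\|Q\bb_*\|/\|\bb_*\|=O(\ell^4)$. \qed

\begin{thebibliography}{99}

\bibitem[Choi et al.(2022)]{CMSE22}
Choi, K., Meng, C., Song, Y. and Ermon, S. (2022). Density ratio estimation via infinitesimal classification. \emph{AISTATS}. arXiv:2111.11010.

\bibitem[Cook(1998)]{Cook98}
Cook, R. D. (1998). \emph{Regression Graphics}. Wiley, New York.

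\bibitem[Cook and Forzani(2008)]{CF08}
Cook, R. D. and Forzani, L. (2008). Principal fitted components for dimension reduction in regression. \emph{Statist. Sci.} 23, 485--501.

\bibitem[Cook and Li(2009)]{CL09}
Cook, R. D. and Li, L. (2009). Dimension reduction in regressions with exponential family predictors. \emph{J. Comput. Graph. Statist.} 18, 774--791.

\bibitem[Cook and Weisberg(1991)]{CW91}
Cook, R. D. and Weisberg, S. (1991). Comment on ``Sliced inverse regression for dimension reduction''. \emph{J. Amer. Statist. Assoc.} 86, 328--332.

\bibitem[Eaton(1986)]{Eaton86}
Eaton, M. L. (1986). A characterization of spherical distributions. \emph{J. Multivariate Anal.} 20, 272--276.

\bibitem[Frisch and Waugh(1933)]{FW33}
Frisch, R. and Waugh, F. V. (1933). Partial time regressions as compared with individual trends. \emph{Econometrica} 1, 387--401.

\bibitem[Kato(1995)]{Kato95}
Kato, T. (1995). \emph{Perturbation Theory for Linear Operators}. Springer, Berlin.

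\bibitem[Kereta and Klock(2021)]{KK21}
Kereta, \v{Z}. and Klock, T. (2021). Estimating covariance and precision matrices along subspaces. \emph{Electron. J. Stat.} 15. arXiv:1909.12218.

\bibitem[Kereta et al.(2021)]{KKN21}
Kereta, \v{Z}., Klock, T. and Naumova, V. (2021). Nonlinear generalization of the monotone single index model. \emph{Inf. Inference} 10. arXiv:1902.09024.

\bibitem[Klock et al.(2021)]{KLV21}
Klock, T., Lanteri, A. and Vigogna, S. (2021). Estimating multi-index models with response-conditional least squares. \emph{Electron. J. Stat.} 15. arXiv:2003.04788.

\bibitem[Li and Dong(2009)]{LD09}
Li, B. and Dong, Y. (2009). Dimension reduction for nonelliptically distributed predictors. \emph{Ann. Statist.} 37, 1272--1298.

\bibitem[Li(1991)]{Li91}
Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86, 316--327.

\bibitem[Li and Duan(1989)]{LiDuan89}
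Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. \emph{Ann. Statist.} 17, 1009--1052.

\bibitem[Liu et al.(2025)]{LWW25}
Liu, S., Wang, L. and Wang, Y. (2025). Guiding time-varying generative models with natural gradients on exponential family manifold. arXiv:2502.07650.

\bibitem[Ma and Zhu(2012)]{MZ12}
Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction. \emph{J. Amer. Statist. Assoc.} 107, 168--179.

\bibitem[Masioti et al.(2022)]{MDSP22}
Masioti, M., Davies, J., Shaker, A. and Prendergast, L. A. (2022). Slice weighted average regression. arXiv:2209.04616.

\bibitem[Rhodes et al.(2020)]{RXG20}
Rhodes, B., Xu, K. and Gutmann, M. U. (2020). Telescoping density-ratio estimation. \emph{Advances in Neural Information Processing Systems} 33.

\bibitem[Wang and Xia(2008)]{WX08}
Wang, H. and Xia, Y. (2008). Sliced regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 103, 811--821.

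\bibitem[Williams et al.(2025)]{WWYLK25}
Williams, D. J., Wang, L., Ying, Q., Liu, S. and Kolar, M. (2025). High-dimensional differential parameter inference in exponential family using time score matching. \emph{AISTATS}. arXiv:2410.10637.

\bibitem[Wu et al.(2010)]{WGMM10}
Wu, Q., Guinney, J., Maggioni, M. and Mukherjee, S. (2010). Learning gradients: predictive models that infer geometry and statistical dependence. \emph{J. Mach. Learn. Res.} 11, 2175--2198.

\bibitem[Xia(2007)]{Xia07}
Xia, Y. (2007). A constructive approach to the estimation of dimension reduction directions. \emph{Ann. Statist.} 35, 2654--2690.

\end{thebibliography}

\end{document}
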